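\documentclass[twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\K{K{\"a}hler}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{{\Large Natural Inflation with One Superfield}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct supergravity models of natural inflation with a single unconstrained chiral superfield, a shift symmetric \K\ potential and a periodic superpotential. They need no stabilizer, nilpotent field or uplifting. The simplest is a racetrack model, whose potential we prove to be non-negative on the whole field space. Its axion valley is curved, and the heavy saxion generates a DBI action for the axion. At leading order, the cosine potential with $f=2$ can then give $n_s\approx0.972$, $r\approx0.03$ and $f_{\rm NL}\approx-17$, within present bounds. We also prove that every even, analytic, non-negative periodic potential can be obtained exactly, as the global minimum over the saxion. The bending cannot be avoided: with one superfield, every closed valley with $V\geq0$ has geodesic curvature at least $\sqrt{2/3}$ somewhere, and this bound is sharp.
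\end{abstract}

\maketitle

\section{Introduction}

Natural inflation \cite{FFO} is driven by an axion $\phi\simeq\phi+2\pi f$ with the potential
\be
V_0=\Lambda^4\Bigl(1-\cos\frac{\phi}{f}\Bigr)\ .
\label{natural}\ee
We use reduced Planck units. Our aim is to obtain this model from the axion multiplet alone, with the saxion stabilized, the periodicity intact, and predictions which agree with the data.

The axion valley models \cite{valley} have this field content, with
\be
K=\tfrac12(T+\bar T)^2\ ,\quad W=W_0+Ae^{-aT}+Be^{-bT}\ ,
\label{race}\ee
but they require uplifting. Kallosh, Linde and Vercnocke \cite{KLV} obtained \rf{natural} exactly by adding a second superfield $S$ and taking $W$ linear in $S$. Later constructions make $S$ nilpotent \cite{nil}.

There are two general methods which dispense with $S$. Ketov and Terada \cite{KT} fix the saxion by a quartic term in $K$, and recover \rf{natural} up to corrections in the inverse quartic coupling. Ferrara and Roest \cite{FR} reproduce any non-negative potential exactly. However, their superpotential grows exponentially along the inflaton direction, so the discrete shift symmetry is lost.

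Meanwhile, the usual predictions of \rf{natural} have become strongly disfavored. The CMB data give $r<0.034$ and $n_s=0.9682\pm0.0032$, which moves to $0.9728\pm0.0029$ when DESI is included \cite{data}. One can respond by changing the potential, the kinetic term or the coupling to gravity \cite{rescue}. The proposal closest to ours is that of Ach\'ucarro, Atal and Welling \cite{AAW}, who showed in a non-supersymmetric model that a curved trajectory lowers the sound speed $c_s$, and with it $r$. A suitable heavy field even produces a DBI action, as in the gelaton scenario of Tolley and Wyman \cite{TW}.

In supergravity this idea has met obstacles. The higher derivative DBI action of one chiral superfield does not support relativistic inflation \cite{KLO}, and the supersymmetric DBI axion models of \cite{NP} use several superfields. For \K\ curvature of order one, Hetz and Palma \cite{HP} find $c_s\gtrsim0.4$ in the single-field regime. The rapidly turning solutions in the survey \cite{ACPRZ} all have a large tachyonic Hessian eigenvalue.

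In this note we keep the superpotential \rf{race} and change only the shift symmetric function $K$. Section \ref{one} gives an explicit model and proves its global stability. In Section \ref{dbi} we find that it has a regime with $c_s\approx0.1$--$0.2$, no tachyon, and acceptable $n_s$ and $r$. Section \ref{exact} shows that \rf{natural}, and a general even periodic potential, can be obtained with no error at all. Section \ref{bend} explains why all these valleys are curved.

\section{Natural inflation without a stabilizer}\label{one}

Let $T=x/2+i\theta$, $\phi=\sqrt2\,\theta$, $K=K(x)$ and $g=K''$. A prime denotes the derivative of a function with respect to its argument. The scalar Lagrangian is $-g|\partial T|^2-V$, with
\be
V=e^K\Bigl(\frac{|W'+K'W|^2}{g}-3|W|^2\Bigr)\ .
\label{V}\ee
In all of our models
\be
K(0)=0\ ,\quad K''(0)=1\ ,\quad K'''(0)=\kappa\ .
\label{jet}\ee
The line $x=0$ then has geodesic curvature $\kappa/\sqrt2$ in the metric $ds^2=2g|dT|^2$.

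The mechanism is as follows. If $W'\sim e^{\kappa T}$ and $g\sim e^{\kappa x}$, the exponentials cancel in $|W'|^2/g$. At the same time $W\sim W'/\kappa$, so the negative term in \rf{V} is small for large $\kappa$.

\

{\bf Model 1}

Choose an integer $n\geq1$ and set
\be
\alpha=\frac1{\sqrt2f}\ ,\quad \kappa=(2n+1)\alpha\ ,\quad a,b=\kappa\pm\alpha\ .
\ee
The model is defined by
\begin{align}
W&=\frac{\Lambda^2}{\sqrt2}\Bigl(\frac{e^{aT}-1}{a}-\frac{e^{bT}-1}{b}\Bigr)\ ,\label{W1}\\
K''&=1+\frac{\sqrt{1+2\mu(e^{\kappa x}-1)}-1}{\mu}\ ,\label{K1}
\end{align}
with $K(0)=0$, $K'(0)=1/\kappa$ and $0<\mu\leq1/2$. The field space is the region $e^{\kappa x}>\mu/2$, where $g>0$. Up to $T\to-T$, \rf{W1} is the superpotential \rf{race}, tuned as in \cite{KL} so that $W=W'=0$ at $T=0$. It is invariant under $\phi\to\phi+2\pi f$.

Equation \rf{K1} is equivalent to
\be
e^{\kappa x}=g\,U(g)\ ,\qquad U=1+\mu\frac{(g-1)^2}{2g}\ .
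\label{U}\ee
Since $W'=\sqrt2\Lambda^2e^{\kappa T}\sinh\alpha T$, the full potential factorizes:
\begin{align}
V&=\Lambda^4\Bigl(\cosh\alpha x-\cos\frac\phi f\Bigr)\,U(g)\,e^K{\cal B}\ ,\label{V1}\\
{\cal B}&=|1+K'z|^2-3g|z|^2\ .\nonumber
\end{align}
Here $z=W/W'$ is a finite geometric sum,
\be
z=\frac{1-\sigma}{a}\ ,\qquad \sigma=\frac1n\sum_{j=1}^ne^{-2j\alpha T}\ .
\label{z}\ee
The potential has two properties.

(i) {\it If $\kappa\geq100$ and $\mu\kappa^2\geq1$, then $V>0$ everywhere except at the supersymmetric Minkowski vacuum $T=0$ and its periodic images, and $V\to\infty$ at both ends of the field space.}

(ii) {\it For fixed $f$, $\mu$ and large $n$,}
\be
\min_xV=V_0(\phi)\,\bigl[1+O(\kappa^{-2})\bigr]\ ,
\label{min}\ee
{\it and every stationary point other than the vacuum lies within $O(1/\kappa)$ of the hilltop $x=0$, $\phi=\pi f$.}

Thus there is no AdS region into which the vacuum could decay, and no minimum in which the field could be trapped on the way down.

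Both proofs use a bound on $K'$. Integrating $dK'=g\,dx$ with the help of \rf{U} gives
\be
\kappa K'=g+\int_1^g\frac{tU'(t)}{U(t)}\,dt\ .
\label{Kp}\ee
The integrand has the sign of $t-1$ and is at most 1, and $K'$ increases with $x$. Hence
\be
g\leq\kappa K'\leq\max(1,2g)\ .
\label{Kb}\ee

To prove (i), we show that ${\cal B}>0$ in three regions.

For $x<0$ we have $|\sigma|\leq e^{-\kappa x/2}$, so $|z|\leq2e^{-\kappa x/2}/\kappa$. Since $e^{\kappa x}$ exceeds both $g$ and $\mu/2$, we get $g|z|^2\leq4/\kappa^2$ and $K'|z|\leq2\sqrt2/\kappa$. Therefore
\be
{\cal B}\geq(1-2\sqrt2/\kappa)^2-12/\kappa^2>0.9\ .
\ee

For $x\geq0$ and $g<\kappa^2/8$ we use $|\sigma|\leq1$, which implies $|z|\leq2/\kappa$ and $\re z\geq\kappa|z|^2/2$. With \rf{Kb},
\be
{\cal B}\geq1-2g|z|^2\geq1-8g/\kappa^2>0\ .
\ee

For $g\geq\kappa^2/8$ we have $\kappa x\geq\ln g>7$, and \rf{z} gives $|\sigma|\leq2/(bx)<1$. As $\kappa^2/(ab)\leq9/8$,
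\be
\re\frac1z\geq\frac a{1+|\sigma|}\geq\frac{\kappa}{1+9/(4\kappa x)}\geq\frac{28}{37}\kappa\ .
\ee
It follows that
\be
{\cal B}\geq|z|^2\Bigl(4K'\,\re\frac1z-3g\Bigr)\geq\frac{g|z|^2}{37}>0\ .
\ee
At either end of the field space $U$ diverges, while the other factors in \rf{V1} stay away from zero. This proves (i).

To prove (ii), put $s=\kappa x$. The $s$-derivative of $\cosh\alpha x$ has the sign of $x$, and so does
\be
\partial_s\ln U=\frac{\mu\,(g-1/g)}{2[1+\mu(g-1)]}\ .
\label{ell}\ee
This expression has a simple zero at $g=1$, is bounded away from zero elsewhere, and tends to $1/2$ at large $g$. We compare it with the derivative of $\ln(e^K{\cal B})$.

By \rf{z}, $\kappa z$ and its derivatives with respect to $\kappa T$ are bounded, uniformly in $n$. In the region $g\leq\delta\kappa^2$, with $\delta$ a small constant, $\ln(e^K{\cal B})$ and its derivatives in $s$ and $\kappa\theta$ are therefore $O((1+g)/\kappa^2)$. So \rf{ell} dominates there, except in a band $|g-1|=O(\kappa^{-2})$.

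In the remaining region $\nu\equiv g/\kappa^2\geq\delta$, and $s\to\infty$ as $n\to\infty$. Then, uniformly,
\be
\kappa z\to1\ ,\quad \partial_s(\kappa z)\to0\ ,\quad \frac{K'}{\kappa\nu}\to2\ ,\quad \frac{\partial_s\nu}{\nu}\to\frac12\ .
\ee
Using $\partial_s(K'/\kappa)=\nu$, we find
\be
\partial_s\ln{\cal B}=\frac{\nu/2+4\nu^2}{1+\nu+4\nu^2}+o(1)\ .
\ee
Together with $K'>0$ and \rf{ell}, this gives $\partial_sV>0$.

Thus $V$ decreases towards the band from both sides. Inside it $Ue^K{\cal B}=1+O(\kappa^{-2})$, which gives \rf{min}. There we also have $\partial_T\ln V=\alpha\coth\alpha T+O(1/\kappa)$, which can vanish only near the hilltop. This proves (ii).

The saxion mass at $x=0$ follows from \rf{V1}. Up to relative corrections $O(\kappa^{-2})$, it is
\be
m^2=2\,\partial_x^2V=2\mu\kappa^2V_0+\Lambda^4/f^2\ ,
\ee
so the saxion is heavy when $\mu\kappa^2\gg1$.

\section{Inflation for $\mu\ll1$}\label{dbi}

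The potential along the valley of Model 1 is the cosine for every $\mu$, but the predictions depend on $\mu$. A moving axion is pushed up the wall of the curved valley, and for small $\mu$ the displacement is large. We work at leading order in $1/\kappa$ and in slow roll, and estimate the corrections at the end.

In terms of $g$ and $X=-\frac12(\partial\phi)^2$, the Lagrangian at fixed $g$ and $\phi\neq0$ is
\be
{\cal L}=gX-V_0U-\frac{(1+gU'/U)^2}{4\kappa^2g}(\partial g)^2\ ,
\label{L}\ee
up to terms $O(\kappa^{-2})$ in the potential. At large $\kappa$ the field $g$ becomes auxiliary, as in \cite{TW}. Its equation $X=V_0U'(g)$ gives $g=(1-2X/\mu V_0)^{-1/2}$, and
\be
{\cal L}=-\mu V_0\Biggl(\sqrt{1-\frac{2X}{\mu V_0}}-1\Biggr)-V_0\ .
\label{DBI}\ee
This is the DBI action \cite{DBI} with tension $\mu V_0$ and potential \rf{natural}. It arises here from two-derivative supergravity, so the obstruction of \cite{KLO} does not apply.

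For this action $c_s=1/g$. With $\epsilon=-\dot H/H^2$, the standard results \cite{GM,DBI,CHKS} are
\begin{gather}
A_s=\frac{H^2}{8\pi^2\epsilon c_s}\ ,\qquad r=16\epsilon c_s\ ,\nonumber\\
f_{\rm NL}=-\frac{35}{108}\bigl(c_s^{-2}-1\bigr)\ .
\end{gather}
The background obeys $\dot\phi^2=\mu V_0(1-g^{-2})$ and
\be
3H^2=V_0[1+\mu(g-1)]\ ,\quad \epsilon=\frac{3\mu\,(g-1/g)}{2[1+\mu(g-1)]}\ .
\ee
Slow roll means $\mu(g-1)\ll1$. For small $\mu$, inflation ends at $g\approx2/\mu$.

Define $y=\phi/2f$ and $\lambda=3\mu f^2$. The slow roll equation $3Hg\dot\phi=-V_0'$ gives
\be
c_s^{-2}=1+\frac{\cot^2y}{\lambda}\ ,\qquad \epsilon=\frac{c_s\cot^2y}{2f^2}\ .
\label{cs}\ee
The number of e-folds, up to a small contribution from the end of inflation, is
\begin{align}
N&=\frac{2f}{\sqrt{3\mu}}\int_0^y\sqrt{1+\lambda\tan^2t}\;dt\nonumber\\
&\approx\frac{2f}{\sqrt{3\mu}}\Bigl[y+\frac\lambda2(\tan y-y)\Bigr]\ ,
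\label{N}\end{align}
where the second form holds for $c_s\ll1$. Since $A_s\propto\sin^2y\,(1+\lambda\tan^2y)$, we obtain
\be
r=24\mu(1-c_s^2)\ ,\quad 1-n_s=2\epsilon\Bigl(1+\frac{c_s^2}{\cos^2y}\Bigr)\ .
\label{pred}\ee

For $\mu=1/2$ one has $c_s\approx1$, and these are the usual predictions of natural inflation. In general $r<24\mu$ for every $f$. Moreover, for $c_s\ll\cos y$ one finds $1-n_s\approx(2/N)\,y\cot y$, so lowering $f$ now {\it raises} $n_s$. Equations \rf{cs}--\rf{pred} with $N=55$ give
\begin{center}
\begin{tabular}{cc|ccccc}
$\mu$ & $f$ & $y$ & $c_s$ & $n_s$ & $r$ & $f_{\rm NL}$\\ \hline
$1/800$ & 3 & 0.560 & 0.114 & 0.967 & 0.030 & $-24$\\
$1/800$ & 2 & 0.840 & 0.135 & 0.972 & 0.029 & $-17$\\
$1/800$ & 1.5 & 1.119 & 0.186 & 0.977 & 0.029 & $-9$\\
$1/1200$ & 1.5 & 0.916 & 0.097 & 0.974 & 0.020 & $-34$
\end{tabular}
\end{center}
These values cover both determinations of $n_s$ in \cite{data}. They satisfy $r<0.034$ and the Planck limit for DBI inflation, $c_s\geq0.086$ \cite{PlanckNG}.

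For $c_s\ll\cos y$ the observables obey $r\approx8c_s(1-n_s)$, a relation known in brane inflation \cite{LS}. With $n_s\approx0.97$, the limit on $c_s$ then implies $r\gtrsim0.02$. A modest improvement in $B$-mode sensitivity will test this regime.

To see why the motion is stable, use the radius $\varrho=\sqrt{2g}/\kappa$ and the angle $\kappa\theta$. For $\mu g\ll1$ these are polar coordinates on a nearly flat plane, and
\be
V=V_0(\phi)\Bigl(1-\mu+\frac{\mu\kappa^2\varrho^2}{4}+\frac{\mu}{\kappa^2\varrho^2}\Bigr)\ .
\label{polar}\ee
The field follows a slowly widening spiral, similar to the trajectories in \cite{helical,AAW}. The eigenvalues of the Hessian are
\begin{align}
\partial_\varrho V/\varrho&=\tfrac12\mu\kappa^2V_0(1-c_s^2)=\Omega^2\ ,\nonumber\\
\partial_\varrho^2V&=\tfrac12\mu\kappa^2V_0(1+3c_s^2)\ ,
\end{align}
up to relative corrections $O(\mu g)$. Here $\Omega=\kappa|\dot\theta|$ is the turning rate. Both eigenvalues are positive and much larger than $H^2$, in contrast with the examples in \cite{ACPRZ}. There is no conflict with \cite{HP}, because the curvature of the field space is of order $\mu\kappa^2\gg1$.

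The main correction at finite $\kappa$ comes from the gradient term of $g$. By \rf{L}, the mass of $g$ at fixed $X$ is $M^2=6\mu\kappa^2c_s^2H^2$. For $\Omega\gg H$, a curvature perturbation $\zeta$ with physical momentum $p$ has the Lagrangian density \cite{EFT}
\be
\epsilon\Bigl[\Bigl(1+\frac{4\Omega^2}{M^2+p^2}\Bigr)\dot\zeta^2-p^2\zeta^2\Bigr]\ .
\ee
Take $c_s\ll1$, treat the coefficients as constant, and write the canonical momentum of $\zeta$ as $e^{Ht}\Psi$. In the variable $u=c_sp/H$ the mode equation is
\be
\Psi''+(1+\Delta u^2)\Psi=0\ ,\qquad \Delta=\frac{H^2}{M^2c_s^2}\ ,
\ee
and the late time value of $\zeta$ is proportional to $\Psi(0)$. The second order WKB frequency at $u=0$ is $1-\Delta/4$, so $A_s$ is multiplied by $1+\Delta/4$.

For example, take the second line of the table with $\kappa\approx3000$. Then $M\approx35H$, $\Omega\approx130H$ and $\Delta\approx0.04$. This changes $A_s$ by $1\%$ and $n_s$ by about $10^{-3}$. Higher orders in slow roll change $n_s$ by a similar amount, and $r$ by a fraction of order $2\epsilon|\ln c_s|\approx5\%$. The observed $A_s$ fixes $H\approx1.7\times10^{-5}$, and the coefficient of $(\delta\varrho)^4$ in \rf{polar} at horizon exit is $5M^2/8\varrho^2\approx0.14$.

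\section{Exact periodic potentials}\label{exact}

Model 1 reproduces \rf{natural} with a small error. We now remove this error at finite $\kappa$, and allow a general shape of the potential.

{\it Let $\cV(\theta)\geq0$ be even, real analytic and periodic with period $L$. There are a \K\ potential $K(x)$, with $K''>0$ on a strip $|x|<x_0$, and a holomorphic superpotential with $W(T+iL)=W(T)$, such that}
\be
V(0,\theta)=\cV(\theta)\ ,\quad V(x,\theta)>\cV(\theta)\ \text{ for }x\neq0\ ,
\label{thm}\ee
{\it and $V\to\infty$ at the edges of the strip. The gravitino mass at $\theta=0$ can be given any positive value. It can also be set to zero if $\cV(0)=0$, $\cV''(0)>0$ and $\cV$ has no other zeros in a period.}

The last case includes \rf{natural}, with a supersymmetric Minkowski vacuum as in \cite{KLV}. We first construct $W$ in the two cases, and then $K$.

Work in the frame $K'(0)=0$. From \rf{V} and \rf{jet}, at $x=0$,
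\begin{align}
V&=|W'|^2-3|W|^2\ ,\nonumber\\
\partial_xV&=\re\bigl[\,\overline{W'}\,(W''-\kappa W'-W)\bigr]\ .
\label{line}\end{align}
Write $W'(i\theta)=Re^{i\psi}$ and $W(i\theta)=Pe^{i\psi}$, with $R$ and $\psi$ real. The identity $dW/d\theta=iW'$ and the conditions $\partial_xV=0$ and $V=\cV$ hold if
\begin{gather}
P'+i\psi'P=iR\ ,\qquad \psi'=\kappa+\frac{\re P}{R}\ ,\nonumber\\
R^2=\cV+3|P|^2\ .
\label{ode}\end{gather}
A real analytic solution with $(P,R)(\theta+L)=\pm(P,R)(\theta)$ defines a holomorphic $W$ in a strip, with $W(T+iL)=e^{i\gamma}W(T)$. The \K\ transformation $W\to e^{-\gamma T/L}W$, $K\to K+\gamma x/L$ removes the phase and preserves the shift symmetry of $K$. So the task is to choose $\kappa$ such that the solution closes.

\

{\bf Model 2}

For the supersymmetric vacuum, write $\cV=F^2$. Here $F$ is analytic and odd, $F'(0)>0$ and $F(L-\theta)=F(\theta)$. Set $P=FY$ and $R=F\sqrt{1+3|Y|^2}$. Then \rf{ode} with $P(0)=0$ reads
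\be
Y(\theta)=\frac i{F(\theta)}\int_0^\theta e^{-i\kappa(\theta-t)}F(t)\bigl[1+Q(Y(t))\bigr]dt\ ,
\label{int}\ee
where
\be
Q(Y)=\sqrt{1+3|Y|^2}-1-\frac{Y\,\re Y}{\sqrt{1+3|Y|^2}}\ .
\ee
The function $Q$ is real analytic, quadratic at small $Y$, and grows at most linearly.

Continue $\re Y$ and $\im Y$ to holomorphic functions on a small disk around $\theta=0$. The norm of the integral operator in \rf{int} is of the order of the radius of the disk. The contraction mapping theorem therefore gives a unique small analytic solution, continuous in $\kappa$. By uniqueness, $Y(-\theta)=\overline{Y(\theta)}$. On $0<\theta<L$ the equation is a regular differential equation with linear growth, so the solution extends to this whole interval.

Suppose that $Y(L/2)$ is real. Uniqueness gives $Y(L-\theta)=\overline{Y(\theta)}$, and the two reflections together extend $Y$ to an analytic periodic function. Since $F(\theta+L)=-F(\theta)$, the solution closes. It remains to find $\kappa$ with $\im Y(L/2)=0$.

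Let $Y_0$ be the right hand side of \rf{int} with $Q=0$. On $[0,L/2]$ the ratio $F(\theta)/\theta$ lies between two positive constants. One integration by parts therefore gives $|Y_0|\leq C/\kappa$, and two more give
\be
FY_0=\frac F\kappa+\frac i{\kappa^2}\bigl[F'(\theta)-F'(0)e^{-i\kappa\theta}\bigr]+O(\kappa^{-3})\ .
\label{Y0}\ee
As long as $|Y|\leq2C/\kappa$, \rf{int} implies $Y-Y_0=O(\kappa^{-2})$. For large $\kappa$ this bound on $|Y|$ is thus never saturated, and it holds on all of $[0,L/2]$.

It follows that $F\,(Y-1/\kappa)=O(\kappa^{-2})$, and so $F\,[Q(Y)-Q(1/\kappa)]=O(\kappa^{-3})$. Inserting this into \rf{int}, we find
\be
FY=[1+Q(1/\kappa)]\,FY_0+O(\kappa^{-3})\ .
\ee
Since $Q(1/\kappa)=O(\kappa^{-2})$ and $F'(L/2)=0$,
\be
F\,\im Y\big|_{L/2}=-\frac{F'(0)}{\kappa^2}\cos\frac{\kappa L}2+O(\kappa^{-3})\ .
\ee
By the intermediate value theorem this vanishes at some
\be
\kappa_n=(2n+1)\frac\pi L+O(1/n)
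\ee
for every large $n$. For the cosine potential, the leading approximation $W'=Fe^{i\kappa\theta}$ is the superpotential \rf{W1}, up to a constant phase.

\

{\bf Model 3}

For broken supersymmetry, take $R>0$ and $P=\rho e^{i\chi}$, with $\chi(0)=0$ and $\rho(0)=m_{3/2}>0$. Equations \rf{ode} become
\be
\rho'=R\sin\chi\ ,\qquad \chi'=-\kappa+\Bigl(\frac R\rho-\frac\rho R\Bigr)\cos\chi\ .
\ee
As long as $\rho$ is within a factor of two of $\rho(0)$, the quantities $R$, $R'$ and $\chi'+\kappa$ are bounded independently of $\kappa$. Hence
\be
\Bigl(\rho-\frac{R\cos\chi}\kappa\Bigr)'=\frac{R(\chi'+\kappa)\sin\chi-R'\cos\chi}{\kappa}
\ee
is $O(1/\kappa)$. For large $\kappa$ we conclude that $\rho=\rho(0)+O(1/\kappa)$ on all of $[0,L/2]$, and that $\chi(L/2)=-\kappa L/2+O(1)$.

This angle is continuous in $\kappa$, so it is a multiple of $\pi$ for an unbounded sequence of values of $\kappa$. For these values $P$ is real at $\theta=0$ and at $\theta=L/2$. Reflection in these two points, combined with complex conjugation, makes $P$ periodic as before. Here $\cV(0)\geq0$ is arbitrary, so the cosmological constant and the gravitino mass can be chosen independently.

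\

We now stabilize the saxion in both models. Keep $\kappa$ and $W$ fixed, and take
\be
\frac1{K''}=1-\kappa x+J(x)\ ,\qquad J=\frac{x^2}{x_0^2-x^2}\ ,
\label{wall}\ee
with $\kappa x_0\leq1/2$. Near $x=0$ the function $J$ acts like the quartic term of \cite{KT}. Conditions \rf{jet} hold, $0<g\leq2$, and $|g-1|\leq2\kappa|x|+2J$. Integration gives
\be
|K|\leq x^2\ ,\quad |K'|\leq2|x|\ ,\quad |K'-x|\leq\kappa x^2+2|x|J\ .
\label{Kest}\ee

Write $W'=hd$, with $d=\sinh(\pi T/L)$ in Model 2 and $d=1$ in Model 3. In a sufficiently thin strip $h$ has no zeros, $z=W/W'$ is holomorphic, and $|h|$ and $z$ are periodic. The potential is $V=|d|^2{\cal A}$, where
\be
{\cal A}=|h|^2e^K\bigl[(J+1-\kappa x)|1+K'z|^2-3|z|^2\bigr]\ .
\ee
By construction, ${\cal A}\geq0$ and $\partial_x{\cal A}=0$ at $x=0$.

The term proportional to $J$ equals $J\,[|h|^2+O(x_0)]$. In the other terms, replace $K$ by $0$ and $K'$ by $x$. By \rf{Kest} the error is $O(x^2+|x|J)$. The resulting function does not depend on $x_0$, and it agrees with ${\cal A}$ to first order in $x$, so it equals ${\cal A}(0,\theta)+O(x^2)$. All constants here are independent of $x_0$. Since $x^2\leq x_0^2J$,
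\be
V=|d|^2\Bigl\{{\cal A}(0,\theta)+J(x)\bigl[|h|^2+O(x_0)\bigr]\Bigr\}\ .
\ee
At fixed $\theta$, the factor $|d|^2$ is smallest at $x=0$ and positive for $x\neq0$. For small $x_0$ this proves \rf{thm} and the divergence at the edges. During inflation the saxion mass satisfies $m^2/H^2\gtrsim12/x_0^2$.

\section{Minimal bending of the valley}\label{bend}

In the models of \cite{KLV,FR} the inflaton moves along a geodesic. One may ask whether a better choice of $K$ and $W$ would allow this for a periodic inflaton with one superfield. It would not, even without shift symmetry. Unlike the local curvature bounds of \cite{bounds,HP}, the obstruction comes from the periodicity.

{\it Consider one chiral superfield with arbitrary $K$, $W\not\equiv0$, and no D-term. Suppose that $V\geq0$ on a smooth closed curve in field space, and that the normal derivative of $V$ vanishes along it. At the point of the curve where $m_{3/2}$ is largest, the geodesic curvature obeys}
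\be
|k_g|\geq\frac{2+v}{\sqrt{6+2v}}\geq\sqrt{\frac23}\ ,\qquad v=\frac V{m_{3/2}^2}\ .
\label{bound}\ee

To prove this, let $G=K+\ln|W|^2=\ln m_{3/2}^2$, which is smooth near this point. In the metric $ds^2=2K_{T\bar T}|dT|^2$,
\be
V=e^G\bigl(\tfrac12|\nabla G|^2-3\bigr)\ ,\qquad \nabla^2G=2\ .
\ee
Let $t$ and $\perp$ denote covariant derivatives along the unit tangent and normal. At the maximum $G_t=0$, so $G_\perp^2=6+2v>0$. The valley condition is
\be
0=V_\perp=e^GG_\perp\,(v+G_{\perp\perp})\ .
\ee
Hence $G_{\perp\perp}=-v$, and $G_{tt}=2+v$. The second derivative of $G$ with respect to arc length is $G_{tt}+k_gG_\perp$, and it cannot be positive at a maximum. Therefore $|k_gG_\perp|\geq2+v$, which is \rf{bound}.

The bound is attained for every $v\geq0$. Take $W=e^{kT}$ in \rf{line}, with $k=\sqrt{3+v}$. The valley condition gives $\kappa=k-1/k$, and $\kappa/\sqrt2$ saturates the first inequality in \rf{bound}.

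An exact truncation to a curve, valid for all velocities, requires both $V_\perp=0$ and $k_g=0$. Thus two chiral superfields, as in \cite{KLV}, is the minimal number for an exact truncation to natural inflation with an F-term potential. With one superfield the potential can be exact, but a centrifugal force always remains. In Models 2 and 3 it gives $c_s^{-2}-1=O(\epsilon\kappa^2x_0^2)$, which can be made arbitrarily small. In Model 1 it is the effect which lowers $r$.

\

To summarize, the axion multiplet alone is enough for natural inflation in supergravity. It gives an explicit racetrack model with a globally non-negative potential, and exact realizations of all even, analytic, non-negative periodic potentials. The valley must bend, and the bending can bring the cosine potential within the present CMB bounds, with observable tensor modes and non-Gaussianity.

The analysis is at tree level, and we have not studied reheating, so $N$ is a free parameter. The field spaces have edges at finite distance, screened by infinite potential walls. The example in Section \ref{dbi} has $a-b\approx0.7$, but it needs $a,b\approx3000$ and a strongly curved \K\ metric matched to these exponents. We do not know whether string theory provides such a metric.

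\end{document}
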